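\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\SL}{{\rm SL}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Periodicity of symmetric invariants]
{Semi-direct products with periodic algebras \\ of symmetric invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gt q$ be the semi-direct product of $\gt{sl}_n$ and the Abelian ideal
$m(\C^n)^*{\oplus}k\C^n$. O.\,Yakimova determined when the symmetric invariants of
$\gt q$ form a polynomial ring. We give a short elementary proof of her theorem.
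For $n>m>k$, the algebra of invariants does not change if $n$ is decreased by $m{-}k$,
which turns it into a classical algebra of invariants of vectors and covectors.
For $m=k$, the obstruction to freeness is the syzygy of a binary cubic.
We also obtain determinantal generators for all $n>m>k$, confirming a conjecture of Yakimova.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gt q$ be a complex Lie algebra. Its {\it symmetric invariants} are the elements of
$\cS(\gt q)^{\gt q}=\C[\gt q^*]^{\gt q}$. They form a polynomial ring if $\gt q$ is
reductive, and one would like to know which semi-direct products
$\gt q=\gt g{\ltimes}V$ of a simple Lie algebra $\gt g$ and a $\gt g$-module $V$ share
this property. D.\,Panyushev and O.\,Yakimova studied this question for the exceptional,
orthogonal, and symplectic algebras \cite{PY1,PY2}. In type {\sf A}, the basic result is the following.

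\begin{thm}[Yakimova \cite{Y}]\label{main}
Let $\gt q=\gt{sl}_n{\ltimes}V$, where $V=m(\C^n)^*{\oplus}k\C^n$, $n\ge2$, $m\ge1$, and $m\ge k$.
Then $\C[\gt q^*]^{\gt q}$ is a polynomial ring if and only if one of these conditions holds:
\begin{itemize}
\item $k=0$, $m\le n{+}1$, and $n\equiv 0$ or $\pm1 \pmod m$;
\item $m=k\in\{n{-}2,n{-}1\}$;
\item $n\ge m>k>0$ and $n\equiv m \pmod{m{-}k}$.
\end{itemize}
\end{thm}

The argument in \cite{Y}, the only one we are aware of, treats $k=0$, $m=k$, and $0<k<m$
separately and constructs invariants in each case. It relies on Schwarz's
classification \cite{Sch}, a sum rule for the degrees of generators \cite{JSh},
surjectivity theorems for the restriction to a generic stabiliser \cite{Y2}, and
the symmetric invariants of a $\mathbb Z_2$-contraction of $\gt{sl}_{n+k}$ \cite{P}.

None of these results is needed here. We put either the $m$ vectors or the $k$ covectors
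in standard position and observe that the two problems so obtained are the same, up to a shift of $n$
(Lemma~\ref{key}). For $n>m>k$, this gives
$$
\C[\gt q^*]^{\gt q}\cong\C[m\C^s{\oplus}k(\C^s)^*]^{\SL_s},
\quad\text{where } k<s\le m \text{ and } s\equiv n \!\!\pmod{m{-}k}.
$$
The congruences in Theorem~\ref{main} can be read off from this isomorphism, without constructing any
invariant of $\gt q$. For $m=k$, the same lemma leaves us with the characteristic polynomial of one matrix.
The proof occupies Sections~\ref{sec-2} and~\ref{sec-3}. Besides standard generalities, it uses only the
classical generators for the $\SL_n$-invariants of vectors and covectors and of a single matrix.

Section~\ref{sec-4} is a supplement. There we write down the generators, recover the
fundamental semi-invariants found in \cite{Y}, and settle \cite[Conjecture~4.10]{Y}.

The ingredients have their precedents. Restriction to the fibre over a point of an open orbit is a form of
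the transfer principle, see \cite{Gr}. For $k=0$, it is the induction step in
\cite[Theorem~4.3 and Remark~4.4]{Y}. Passing to the generic stabiliser of one summand of $V^*$
serves in \cite[Section~2]{PY2} as a necessary test for polynomiality. In control theory, the
same reduction of matrices is a step of Silverman's structure algorithm, see \cite{EV}.
What we add is the symmetry of the reduced problem, which is reminiscent of the castling
transform of M.\,Sato and T.\,Kimura \cite{SK}.

\section{Symmetric invariants and block matrices}\label{sec-2}

Let $M_{p,q}$ be the space of complex $p{\times}q$-matrices and $E_p$ the identity matrix.
Using the trace form, we identify $\gt{sl}_n^*$ with $M_{n,n}/\C E_n$. A point of $\gt q^*$ is then represented by
a triple $(A,v,w)\in M_{n,n}{\times}M_{n,m}{\times}M_{k,n}$. An element $\xi\in\gt{sl}_n$ sends
$(X,Y)\in V=M_{m,n}{\oplus}M_{n,k}$ to $(-X\xi,\xi Y)$, and the value of $(v,w)$ on this vector is
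$\tr((Yw-vX)\xi)$. Hence $\C[\gt q^*]^{\gt q}$ consists of the polynomials in $(A,v,w)$ that are
invariant under the action $\gamma{\cdot}(A,v,w)=(\gamma A\gamma^{-1},\gamma v,w\gamma^{-1})$ of $\SL_n$ and under
all {\it shifts}
\begin{equation}\label{shift}
A\mapsto A+vX+Yw+tE_n \qquad (X\in M_{m,n},\ Y\in M_{n,k},\ t\in\C).
\end{equation}
Denote this algebra by $R_n=R_n(m,k)$. The definition makes sense for all $n\ge1$ and $m,k\ge0$.

For $l\ge1$, consider the block matrices
$$
Z=\begin{pmatrix} a&b\\ c&D\end{pmatrix}\in M_{l+k,\,l+m}
\quad\text{with } a\in M_{l,l},\ D\in M_{k,m}.
$$
Let $T_l=T_l(m,k)$ be the algebra of polynomials in $Z$ that are invariant under
\begin{equation}\label{moves}
Z\mapsto\begin{pmatrix} g&y\\ 0&E_k\end{pmatrix} Z \begin{pmatrix} g^{-1}&0\\ x&E_m\end{pmatrix}
\qquad\text{and}\qquad a\mapsto a+tE_l
\end{equation}
for all $g\in\SL_l$, $x\in M_{m,l}$, $y\in M_{l,k}$, and $t\in\C$.

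\begin{lm}\label{key}
For $l\ge1$ and $m,k\ge0$, we have $R_{l+m}\cong T_l\cong R_{l+k}$. The isomorphisms
$R_{l+m}\to T_l$ and $R_{l+k}\to T_l$ are given, respectively, by the substitutions
\begin{align}
A&=\begin{pmatrix} a&b\\ 0&0\end{pmatrix}, & v&=\begin{pmatrix}0\\ E_m\end{pmatrix}, &
w&=\begin{pmatrix}c&D\end{pmatrix}; \label{sub-1}\\
A&=\begin{pmatrix} a&0\\ c&0\end{pmatrix}, & v&=\begin{pmatrix}b\\ D\end{pmatrix}, &
w&=\begin{pmatrix}0&E_k\end{pmatrix}. \label{sub-2}
\end{align}
Both of them take $wv$ to $D$.
\end{lm}
\begin{proof}
Set $n=l{+}m$ and let $v_0$ be the matrix $v$ in \eqref{sub-1}. Its stabiliser $H\subset\SL_n$ consists of
the matrices $\left(\begin{smallmatrix} g&0\\ x&E_m\end{smallmatrix}\right)$ with $g\in\SL_l$.
Its orbit is the set of all matrices of rank $m$, whose complement contains no divisors, since $n>m$.
An $H$-invariant polynomial $f(A,w)$ defines a regular function
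$(A,\gamma v_0,w)\mapsto f(\gamma^{-1}A\gamma,w\gamma)$, $\gamma\in\SL_n$, on the open set where $v$ has rank $m$,
and this function is therefore a polynomial. Thus setting $v=v_0$ identifies the $\SL_n$-invariants
of $(A,v,w)$ with the $H$-invariants of $(A,w)$. Since $\SL_n$ normalises the group of
shifts~\eqref{shift}, invariance under the shifts can also be tested at $v=v_0$.

Invariance under $A\mapsto A+v_0X$ says that $f$ does not involve the last $m$ rows of $A$.
In other words, $f$ is a polynomial in the matrix $Z$ made of the first $l$ rows of $A$ and the rows of $w$.
On $Z$, the group $H$ produces the parameters $g$ and $x$ of~\eqref{moves}, the shifts by $Yw$ produce $y$,
and the shifts by $tE_n$ produce $t$. This proves that $R_{l+m}\cong T_l$.

The transpositions $(A,v,w)\mapsto(A^\top,w^\top,v^\top)$ and $Z\mapsto Z^\top$ preserve the
form of all our transformations and interchange $m$ and $k$. Hence
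$$
R_{l+k}(m,k)\cong R_{l+k}(k,m)\cong T_l(k,m)\cong T_l(m,k),
$$
and the composite map is~\eqref{sub-2}.
\end{proof}

The algebras $R_n$ and $T_l$ are graded by the total degree. In either of them, let $\gt m$ be the ideal of
elements without constant term. We will use a standard fact about such graded algebras.
\begin{itemize}
\item[($*$)] {\it If the algebra is a polynomial ring, then any homogeneous elements of $\gt m$ that are linearly independent
modulo $\gt m^2$ belong to a system of free generators.}
\end{itemize}
Indeed, complete them by homogeneous elements to a basis of $\gt m$ modulo $\gt m^2$. The resulting set generates the algebra.
Its cardinality $\dim\gt m/\gt m^2$ equals the transcendence degree, because a polynomial ring is regular.

\section{The classification}\label{sec-3}

From here on, $m\ge1$ and $m\ge k$. We begin with the classical range $n\le m$. The result is
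contained in \cite{Sch}, but it takes only a count of generators.

\begin{lm}\label{classical}
Suppose that $n\le m$, and that $n\ge2$ or $k=0$. Then $R_n=\C[v,w]^{\SL_n}$. This is a polynomial ring
if and only if either $k<n=m$, or $k=0$ and $n\in\{1,m{-}1\}$.
\end{lm}
\begin{proof}
A generic $v$ has rank $n$, so that $vX$ runs over all of $M_{n,n}$. Hence the elements of $R_n$ do not involve $A$.
By the first fundamental theorem \cite[Section~9]{VP}, $\C[v,w]^{\SL_n}$ is generated by the
entries of $wv$ and the $n{\times}n$-minors of $v$ and of $w$.
These $km+\binom mn+\binom kn$ polynomials are linearly independent. Their bi-degrees are
$(1,1)$, $(n,0)$, $(0,n)$, and no generator has the bi-degree of a product of two or more generators.
Thus they form a basis of $\gt m$ modulo $\gt m^2$.

Since a generic $v$ has trivial stabiliser and $\SL_n$ has no non-trivial characters, the transcendence degree of $R_n$ is
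$n(m{+}k)-(n^2{-}1)$. The number of generators exceeds it by
$$
e=(m-n)(k-n)+\binom mn+\binom kn-1,
$$
and by ($*$), $R_n$ is a polynomial ring if and only if $e=0$. If $k\ge n$, then $e>0$. If $k<n$, then
$$
e=k(m-n)+\Big[\binom mn-1-n(m-n)\Big].
$$
The bracket counts the $n$-element subsets of $\{1,\ldots,m\}$ having at least two elements greater than $n$.
It vanishes exactly when $n=1$ or $m{-}n\le1$, and the claim follows.
\end{proof}

This excludes $k\ge n$, as Theorem~\ref{main} requires. Assume below that $k<n$.

\subsection{The case $m>k$}
Write
\begin{equation}\label{ds}
n=s+d(m-k)\quad\text{with } k<s\le m \text{ and } d\ge0.
\end{equation}

\begin{thm}\label{period}
We have $R_n\cong R_s=\C[m\C^s{\oplus}k(\C^s)^*]^{\SL_s}$. This is a polynomial ring if and only if
either $s=m$, or $k=0$ and $s\in\{1,m{-}1\}$.
\end{thm}
\begin{proof}
If $d\ge1$, then $n>m$, and Lemma~\ref{key} with $l=n{-}m$ gives $R_n\cong R_{n-(m-k)}$.
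After $d$ steps we reach $R_s$, to which Lemma~\ref{classical} applies.
\end{proof}

The equality $s=m$ means that $n\equiv m\pmod{m{-}k}$, and it implies $n\ge m$.
For $k=0$, the three admissible values of $s$ mean that $m$ divides $n$, $n{-}1$, or $n{+}1$,
which forces $m\le n{+}1$ when $n\ge2$. These are the third and the first items of Theorem~\ref{main}.

\subsection{The case $m=k$}
Here $R_n\cong T_l$ with $l=n{-}k$, and $D$ is a square matrix. Its determinant $\delta$ is an
irreducible polynomial. Let $C=a-bD^{-1}c$ be the Schur complement of $D$, and define $f_i\in\C[Z]$ by
\begin{equation}\label{P}
P(t):=\det\begin{pmatrix} a+tE_l&b\\ c&D\end{pmatrix}=\delta\det(C+tE_l)=\sum_{i=0}^l\binom li f_i\,t^{l-i}.
\end{equation}
Then $f_0=\delta$ and $lf_1=\delta\tr a-\tr(b\adj(D)c)$. The last trace is non-zero and has degree $k{-}1$ in $D$.
Hence $\delta$ does not divide $f_1$.

\begin{thm}\label{m=k}
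For $m=k\ge1$, the algebra $T_l$ is a polynomial ring if and only if $l\le2$.
\end{thm}
\begin{proof}
Let $C_0=C-(f_1/\delta)E_l$ be the traceless part of $C$, and write $\det(C_0+tE_l)=\sum_i\sigma_it^{l-i}$.
The transformations~\eqref{moves} fix $D$ and conjugate $C_0$, so they fix each $\sigma_i$.
If $\delta\ne0$, they bring $Z$ to the form ${\rm diag}(C_0,D)$. The $\SL_l$-invariants of a traceless matrix are generated by the
coefficients of its characteristic polynomial. Therefore, inside $\C[Z][\delta^{-1}]$,
\begin{equation}\label{cap}
T_l=\C[Z]\cap\C[D][\sigma_2,\ldots,\sigma_l].
\end{equation}
Call the degree in $(a,b)$ the {\it weight}. Then $\sigma_i$ has weight $i$, and $T_l$ is graded by weight.

Expanding $\det(C_0+tE_l)=P(t-f_1/\delta)/\delta$, we obtain $\sigma_i=\binom li h_i/\delta^i$ for $i\in\{2,3\}$, $i\le l$, where
$$
h_2=\delta f_2-f_1^2,\qquad h_3=\delta^2f_3-3\delta f_1f_2+2f_1^3 .
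$$
Neither $h_2$ nor $h_3$ is divisible by $\delta$. Hence $\C[Z]\cap\C[D]\sigma_i^j=\C[D]h_i^j$ for these $i$ and all $j\ge0$.
By~\eqref{cap}, $T_1=\C[D]$ and $T_2=\C[D][h_2]$, and both are polynomial rings.

Let $l\ge3$. The components of $T_l$ of weights $0,1,2,3$ are
$$
\C[D],\qquad 0,\qquad \C[D]h_2,\qquad \C[D]h_3 .
$$
Thus $h_2$, $h_3$, and the entries of $D$ are linearly independent modulo $\gt m^2$.
If $T_l$ were a polynomial ring, they would be among its free generators by ($*$), and
$\delta=\det D$ could not divide $h_3^2+4h_2^3$ in $T_l$. But in $\C[Z]$ we have
$$
h_3^2+4h_2^3\equiv4f_1^6-4f_1^6=0\pmod\delta,
$$
and the polynomial $(h_3^2+4h_2^3)/\delta$, being a ratio of invariants, lies in $T_l$.
\end{proof}

This gives the second item of Theorem~\ref{main} and completes its proof.

\begin{rmk}\label{disc}
The divisibility of $h_3^2+4h_2^3$ by $f_0$ is a weak form of Cayley's syzygy between the covariants of a binary cubic.
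The substitution~\eqref{sub-1} takes the $\SL_n$-invariant
$\det\left(\begin{smallmatrix} A+tE_n&v\\ w&0\end{smallmatrix}\right)$ to $\pm P(t)$.
Hence for $m=k=n{-}2$, the algebra $R_n$ is freely generated by the entries of $wv$ and the discriminant of this
quadratic polynomial in $t$, which has degree $4k{+}2$; cf.\ the proof of \cite[Theorem~4.6]{Y}.
For $m=k=n{-}1$, the entries of $wv$ suffice.
\end{rmk}

\section{Generators and fundamental semi-invariants}\label{sec-4}

\subsection{Generators for $m>k$}
Keep the notation~\eqref{ds}. For a subset $I\subset\{1,\ldots,m\}$ with $|I|=s$, let $v_I$ consist of the
columns of $v$ indexed by $I$, and set
\begin{equation}\label{F}
F_I=\det\begin{pmatrix}
v&Av&\cdots&A^{d-1}v&A^dv_I\\
0&wv&\cdots&wA^{d-2}v&wA^{d-1}v_I\\
\vdots&&\ddots&\vdots&\vdots\\
0&0&\cdots&wv&wAv_I\\
0&0&\cdots&0&wv_I
\end{pmatrix}.
\end{equation}
The matrix is square of size $n{+}dk=dm{+}s$. For $d=0$, the formula reads $F_I=\det v_I$. For $k=0$, it gives the
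determinants of \cite[Section~4.1]{Y}. If $s=m$, we write $F$ for the only $F_I$.

\begin{thm}\label{gen}
The isomorphism $R_n\cong R_s$ takes $wv$ to $wv$ and $F_I$ to $\pm\det v_I$. Hence the $F_I$ and the
entries of $wv$ generate $R_n$, and they generate it freely whenever $R_n$ is a polynomial ring.
\end{thm}
\begin{proof}
Consider the square system of linear equations
\begin{equation}\label{sys}
x_{i+1}=Ax_i+vu_i\quad(0\le i\le d),\qquad wx_i=0\quad(1\le i\le d),
\end{equation}
where $x_0=x_{d+1}=0$ and the unknowns are $x_1,\ldots,x_d\in\C^n$, $u_0\in\C^I\subset\C^m$, and $u_1,\ldots,u_d\in\C^m$.
Eliminating an unknown by means of an equation in which it has coefficient $\pm1$ affects only the sign of the determinant.
Elimination of $x_1,\ldots,x_d$ shows that the determinant of~\eqref{sys} is $\pm F_I$.

Let $d\ge1$ and $l=n{-}m$. Make the substitution~\eqref{sub-1} and write $x_i=(y_i,z_i)\in\C^l{\oplus}\C^m$.
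The equations $y_1=0$, $z_1=u_0$, and $u_i=z_{i+1}$ eliminate $x_1$ and $u_1,\ldots,u_d$. There remains
\begin{equation}\label{sys-2}
y_{i+1}=ay_i+bz_i,\quad cy_i+Dz_i=0\quad(1\le i\le d),\qquad\text{with } y_1=y_{d+1}=0,\ z_1\in\C^I.
\end{equation}
Now take~\eqref{sys} with $(l{+}k,d{-}1)$ in place of $(n,d)$ and make the substitution~\eqref{sub-2}.
The equations $wx_i=0$ eliminate the last $k$ coordinates of each $x_i$. Writing $x_i=(y_{i+1},0)$ and
$u_i=z_{i+1}$, we arrive at~\eqref{sys-2} again.

Thus the polynomials $F_I$ for $n$ and for $n-(m{-}k)$ have the same image in $\C[Z]$, up to sign.
By induction on $d$, this image lies in $T_l$. Clearly $F_I$ is an $\SL_n$-invariant, and an $\SL_n$-invariant is determined by its
restriction to $v=v_0$. For $F_I$, that restriction does not involve the last $m$ rows of $A$, since at $v=v_0$ these rows
enter~\eqref{sys} only through the equations eliminating $u_1,\ldots,u_d$, and these unknowns occur nowhere else.
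So $F_I$ is the element of $R_n$ provided by Lemma~\ref{key}, and the first assertion follows by induction.
The second one follows from the proof of Lemma~\ref{classical}, as $k<s$.
\end{proof}

\begin{rmk}
For $n>m>k\ge1$, non-zero invariants ${\bf F}_I$ are constructed in \cite[Section~4.3]{Y} by means of
tensor products of exterior powers. Conjecture~4.10 there states that they generate $R_n$ over $\C[wv]$.
By its definition, ${\bf F}_I$ has degree $dk$ in $w$, degree $d{+}1$ in each column of $v_I$, and degree $d$ in each of the other
columns of $v$. The difference $\deg_v-\deg_w$ equals $n$ for ${\bf F}_I$ and for every $F_J$, and it is zero for the entries of $wv$.
Hence $F_I$ is the only monomial in our generators having the degrees of ${\bf F}_I$. Thus ${\bf F}_I$ is proportional to $F_I$, and
Theorem~\ref{gen} proves the conjecture.
\end{rmk}

\subsection{Fundamental semi-invariants}
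Regard the bracket of $\gt q$ as an element of $\cS(\gt q){\otimes}\Lambda^2\gt q^*$. The {\it fundamental semi-invariant} ${\bf p}$ is the greatest
common divisor of the coefficients of its highest non-zero exterior power; it is defined up to a scalar.
We use the following result of A.\,Ooms and M.\,Van den Bergh \cite[Propositions~1.4 and~4.1, Lemma~2.1]{OV}.
If every semi-invariant in $\cS(\gt q)$ is an invariant and $\cS(\gt q)^{\gt q}$ is freely generated by homogeneous
$H_1,\ldots,H_r$, then
\begin{equation}\label{sum}
\deg{\bf p}+\sum_{i=1}^r\deg H_i=\frac{\dim\gt q+r}{2}.
\end{equation}

\begin{thm}[{cf.\ \cite[Section~4]{Y}}]
In the cases listed in Theorem~\ref{main}, we have
\begin{itemize}
\item ${\bf p}=F^{m-k-1}$ if $m>k$ and $s=m$;
\item ${\bf p}=\det(wv)$ if $m=k=n{-}1$;
\item ${\bf p}=1$ otherwise.
\end{itemize}
\end{thm}
\begin{proof}
Since $\gt q=[\gt q,\gt q]$, every semi-invariant is an invariant and~\eqref{sum} applies. The line $\C{\bf p}$ is stable under all automorphisms
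of $\gt q$. Hence ${\bf p}$ is a homogeneous element of $R_n^{\SL_m}$, where $\SL_m$ acts on the columns of $v$.

Let $m>k$ and $s=m$. Then $R_n^{\SL_m}=\C[wv]^{\SL_m}[F]=\C[F]$ and $r=km{+}1$.
From~\eqref{F} we get $\deg F=n+2dk+(m{-}k)\binom{d+1}2$. As $d(m{-}k)=n{-}m$, this yields
$$
2km+(m-k)\deg F=(n+m)(n+k)/2=(\dim\gt q+r)/2.
$$
Thus $\deg{\bf p}=(m{-}k{-}1)\deg F$.

Let $k=0$, $m\ge2$, and $s\in\{1,m{-}1\}$. Then $r=m$ and $\deg F_I=n+m\binom d2+ds$. Hence
$m\deg F_I=(n^2+nm+s(m{-}s))/2=(\dim\gt q+r)/2$ and ${\bf p}=1$.

If $m=k=n{-}1$, then~\eqref{sum} reads $\deg{\bf p}+2k^2=2k^2+2k$, while $R_n^{\SL_m}=\C[\det(wv)]$.
If $m=k=n{-}2$, then by Remark~\ref{disc} it reads $\deg{\bf p}+2k^2+(4k{+}2)=2(k{+}1)^2$, whence ${\bf p}=1$.
\end{proof}

\end{document}
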